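\documentclass[10pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\d{\,\mathrm{d}}
\def\K{\mathcal{K}_h}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\ba{\mathbf{a}}
\def\dist{\operatorname{dist}}
\allowdisplaybreaks[1]

\begin{document}

\title{Cut-off Schemes of Arbitrary Order in Space and Time for Allen--Cahn
Equations: Optimal Convergence and Energy Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximations of the Allen--Cahn equation on a cube that combine a
single-step method of order $k$, lumped Gauss--Lobatto finite elements of degree
$r$, and a cut-off at the nodes. Yang, Yuan and Zhou obtained the error bound
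$O(\tau^k+h^{r+1})$ for methods that are strictly accurate of order $k$ and either
L-stable or algebraically stable. We show that it holds for every stable method of
order $k$. For the $m$-stage Gauss method, the temporal order rises from $m+1$ to
$2m$. We then answer their question about energy dissipation at high spatial order.
For every $k$ and $r$ we construct a scheme that preserves the maximum bound at the
nodes and dissipates the original energy, for all $\tau$ and $h$. Each step takes a
bounded number of linear solves and explicit updates. The error is again
$O(\tau^k+h^{r+1})$, with no coupling between $\tau$ and $h$ and with a constant
that does not deteriorate near steady states.
\end{abstract}

\section{Introduction}
This paper concerns fully discrete methods of arbitrary order for the Allen--Cahn
equation
\begin{equation}\label{eq:AC}
\begin{cases}
u_t=\Delta u+f(u)&\text{in }\Omega\times(0,T),\\
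u(\cdot,0)=u_0&\text{in }\Omega,\\
\partial_{\mathbf n}u=0&\text{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
The domain is a cube in dimension $d\le3$, which we scale to $\Omega=(0,\pi)^d$.
The function $f=-F'$ is smooth on $[-\alpha,\alpha]$ and vanishes at the wells
$\pm\alpha$ of $F$. Both the Ginzburg--Landau and the Flory--Huggins potentials are
of this kind. We write $L>0$ for a Lipschitz constant of $f$ on
$[-\alpha,\alpha]$. Solutions obey the maximum bound principle
\[
|u_0|\le\alpha\quad\Longrightarrow\quad|u(x,t)|\le\alpha
\]
and the energy law
\[
\frac{\mathrm d}{\mathrm dt}E(u)=-\int_\Omega|u_t|^2\d x,\qquad
E(u)=\int_\Omega\tfrac12|\nabla u|^2+F(u)\d x .
\]
We want schemes that are maximum bound preserving (MBP) and energy dissipative for
all step sizes, and that converge at the optimal rate in both variables.

\subsection{Review of earlier studies}
Unconditionally MBP schemes of order one and two are well understood for central
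differences in space \cite{TangYang,DJLQ}. A higher-order difference scheme derived
from quadratic elements is monotone under conditions on the mesh and the time step
\cite{ShenZhang}. Li, Yang and Zhou \cite{LYZ} reached arbitrary order by cutting
off the nodal values after each step of an exponential integrator. They proved the
error bound $O(\tau^k+h^r)$.

The closest work to ours is that of Yang, Yuan and Zhou \cite{YYZ}, who applied the
cut-off to rational single-step methods. Their main result
\cite[Theorem 2.5]{YYZ} is the bound $O(\tau^k+h^{r+1})$ on an interval, with an
extension to cubes indicated in \cite[Remark 2.5]{YYZ}. Besides stability and order
$k$, it requires strict accuracy of order $k$ and L-stability. The first condition
limits an $m$-stage method to order $m+1$. The second can be replaced by algebraic
stability for collocation methods \cite[Theorem 3.3]{YYZ}. Whether these conditions
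can be relaxed in general is left open in \cite[Remarks 2.3 and 2.4]{YYZ}. For
$r=1$, the same paper combines the cut-off with the scalar auxiliary variable method
of \cite{ALL} and obtains the decay of a modified energy. Its Remark 4.1 asks for an
unconditionally energy dissipative MBP scheme of high order in space.

Several later papers treat parts of this problem. Quan, Wang, Zheng and Zhou
\cite{QWZZ} constructed time discretizations of arbitrary order that are
unconditionally MBP and dissipate the original energy under a step size restriction.
Cheng, Wang and Zhao \cite{CWZ} enforce energy decay through a scalar nonlinear
equation, which they show to be solvable for small steps away from steady states.
Their subsequent cut-off relies on the fact that truncation does not increase the
Dirichlet integral. For nodal truncation this fails already when $r=2$; see section
\ref{sec:cut}. Kirby and Stephens \cite{KS} proposed projected and constrained
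schemes of formally high order. Shen and Wang \cite{SW} analyzed projected BDF
methods of order $k\le5$ on general simplicial meshes. Their schemes also conserve
mass, and they prove weighted stability bounds and the error bound
$O(\tau^k+h^r)$.

\subsection{Contributions and outline}
The first contribution is Theorem \ref{thm:main}, which removes both strict accuracy
and L-stability from the main theorem of \cite{YYZ}. The scheme is unchanged. For
smooth $f$, the regularity we need follows from that assumed in \cite{YYZ}. The
proof compares the numerical solution with a finite element function that satisfies
the bounds and whose defect is small in $L^2$. It uses no dissipation of the time
stepping method.

The second contribution answers the question in \cite[Remark 4.1]{YYZ}. We accept
the high-order step if it passes an energy test, and otherwise take a cut-off Euler
step. Theorem \ref{thm:structure} shows that the resulting scheme is MBP and
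dissipates the energy for all $\tau$ and $h$. There is no auxiliary variable and no
nonlinear equation. The extra work in a step is at most one linear solve and a
number of explicit updates bounded in terms of $r$ and $d$. Theorem \ref{thm:error}
shows that the error is still $O(\tau^k+h^{r+1})$, however often the first-order
step is used. We know of no earlier scheme of arbitrary order in space and time with
these properties.

As in \cite{LYZ,YYZ}, the bound is imposed at the nodes. The potential energy is
evaluated by the nodal quadrature. We do not treat curved domains, we do not track
the dependence of the error constants on the interface width, and we report no
numerical experiments.

Section \ref{sec:single} contains the error estimate for general single-step
methods. Section \ref{sec:cut} studies how the cut-off changes the energy, and
section \ref{sec:energy} constructs and analyzes the dissipative scheme. We write
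$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.
Unless stated otherwise, positive constants $c$ and $C$ depend only on $f$, $\alpha$,
$L$, $T$, $r$, $d$, the time stepping method, and an upper bound for the norm of
$u_0$ in \eqref{eq:reg} below.

\section{Cut-off single-step methods without strict accuracy or L-stability}
\label{sec:single}

\subsection{Temporal discretization}
Fix integers $k,r\ge1$, and let $\tau=T/N$ and $t_n=n\tau$, where $N\ge k$. A
single-step method is given by points $c_1,\dots,c_m\in[0,1]$ and real rational
functions $\sigma,p_1,\dots,p_m$. We assume that it is stable and of order $k$:
\begin{itemize}
\item[\bf(A1)] On $[0,\infty)$, $|\sigma|\le1$ and the functions $p_i$ are bounded.
\item[\bf(A2)] As $z\to0$, $\sigma(z)=e^{-z}+O(z^{k+1})$ and
\[
\pi_j(z):=\int_0^1e^{-(1-\theta)z}\theta^j\d\theta-\sum_{i=1}^mc_i^jp_i(z)
=O(z^{k-j}),\qquad 0\le j\le k-1 .
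\]
\end{itemize}
These conditions are implied by (P1) and (P2) of \cite{YYZ}. Put
$t_{ni}=t_{n-1}+c_i\tau$. Let $\ell_1,\dots,\ell_k$ be the Lagrange polynomials of
degree $k-1$ for the points $t_{n-1},\dots,t_{n-k}$. The numbers $\ell_j(t_{ni})$ do
not depend on $n$ or $\tau$.

Let $A=-\Delta$ with the Neumann condition. Let $\dot H^q$ be the domain of
$(1+A)^{q/2}$, with norm $\|v\|_q=\|(1+A)^{q/2}v\|$. It consists of the functions
whose even $2\pi$-periodic extension is in $H^q$ of the torus. For the error
estimates we assume
\begin{equation}\label{eq:reg}
|u_0|\le\alpha,\qquad u_0\in\dot H^s,\qquad s=\max(2k+2,\,r+5).
\end{equation}
Write $g=f(u)$ and $g_i^n=\sum_{j=1}^k\ell_j(t_{ni})g(t_{n-j})$. The local
truncation error $\cT^n$ is defined by
\begin{equation}\label{eq:T}
u(t_n)=\sigma(\tau A)u(t_{n-1})+\tau\sum_{i=1}^mp_i(\tau A)g_i^n+\cT^n .
\end{equation}
In \cite{YYZ}, strict accuracy serves to avoid boundary compatibility conditions on
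$f(u)$. On a cube these conditions hold automatically, because composition with $f$
commutes with even reflection. This gives the following lemma, which is proved in
the Appendix.

\begin{lemma}\label{lem:time}
Assume (A1), (A2) and \eqref{eq:reg}. Then $\partial_t^ju$ for $j\le k+1$, and
$\partial_t^jg$ for $j\le k$, are bounded by $C$ in $C([0,T];\dot H^{s-2j})$.
Moreover,
\[
\|g_i^n-g(t_{ni})\|\le C\tau^k,\qquad\|\cT^n\|\le C\tau^{k+1},\qquad
\|\cT^n\|_{r+3}\le C\tau .
\]
\end{lemma}

\subsection{The fully discrete scheme and its error}
Divide $\Omega$ into equal cubes of side $h$. Let $S_h$ be the space of continuous
functions that are polynomials of degree at most $r$ in each variable on every
element. The nodes are the tensor products of the $r+1$ Gauss--Lobatto points, and
$\Pi_h$ is the nodal interpolation. The corresponding quadrature has positive
weights and is exact for degree $2r-1$ in each variable. It defines an inner product
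$(\cdot,\cdot)_h$ on $S_h$, whose norm $\|\cdot\|_h$ is equivalent to the $L^2$ norm
on each element, uniformly in $h$. Define $A_h:S_h\to S_h$ by
\[
(A_hv,\chi)_h=(\nabla v,\nabla\chi)\qquad\text{for all }v,\chi\in S_h .
\]
Let $C_I=C_I(r,d)$ be the constant in the inverse inequality
$\|\nabla\chi\|^2\le C_Ih^{-2}\|\chi\|_h^2$. In identities in $S_h$, the symbol
$O(a)$ stands for an element of norm at most $Ca$.

Let $\K$ be the set of $\chi\in S_h$ with nodal values in $[-\alpha,\alpha]$. For
$\chi\in\K$, let $f_h(\chi)\in S_h$ be obtained by applying $f$ to the nodal values.
The cut-off $P:S_h\to\K$ replaces each nodal value $y$ by
$\min(\max(y,-\alpha),\alpha)$. For $v\in S_h$ and $\chi\in\K$ we have
$(v-Pv)(Pv-\chi)\ge0$ at every node. Hence
\begin{equation}\label{eq:P}
(v-Pv,Pv-\chi)_h\ge0,\qquad\|Pv-\chi\|_h^2+\|v-Pv\|_h^2\le\|v-\chi\|_h^2 .
\end{equation}
Given $u_h^0,\dots,u_h^{k-1}\in\K$, the scheme of \cite{YYZ} reads, for $n\ge k$,
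\begin{align}
\hat u_h^n&=\sigma(\tau A_h)u_h^{n-1}+\tau\sum_{i=1}^mp_i(\tau A_h)f_i^n,\qquad
f_i^n=\sum_{j=1}^k\ell_j(t_{ni})f_h(u_h^{n-j}),\label{eq:pred}\\
u_h^n&=P\hat u_h^n .\label{eq:cut}
\end{align}

The interpolant $\Pi_hu$ lies in $\K$, but the bound of order $h^{r+1}$ for its
defect in \cite[Lemma 2.4]{YYZ} is in the dual norm of $H^1$. We replace $\Pi_h$ by
an operator that almost commutes with the Laplacian in $L^2$.

\begin{lemma}\label{lem:R}
There is a linear operator $R_h:L^2(\Omega)\to S_h$ such that
\begin{align}
\|R_hv-v\|+\|\Pi_hv-v\|&\le Ch^{r+1}\|v\|_{r+3},\label{eq:R1}\\
\|R_hv-v\|_{L^\infty}+\|A_hR_hv-R_hAv\|_h&\le Ch^{r+1}\|v\|_{r+5}.\label{eq:R2}
\end{align}
For every rational function $p$ that is bounded on $[0,\infty)$, and all $\tau>0$,
\begin{equation}\label{eq:R3}
\|p(\tau A_h)R_hv-R_hp(\tau A)v\|_h
\le C_p\,h^{r+1}\min\big(\|v\|_{r+3},\,\tau\|v\|_{r+5}\big).
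\end{equation}
\end{lemma}

\begin{proof}
The bound for $\Pi_h$ is standard. For $\ba\in\mathbb N_0^d$ put
$\phi_\ba=\prod_i\cos(a_ix_i)$, $\lambda=|\ba|^2$ and $\eta=h|\ba|$. We construct
$\psi_\ba\in S_h$ with
\begin{equation}\label{eq:mode}
\|\psi_\ba-\phi_\ba\|\le C\eta^{r+1},\qquad
\|\psi_\ba-\phi_\ba\|_{L^\infty}+\|(A_h-\lambda)\psi_\ba\|_h\le C\lambda\eta^{r+1}.
\end{equation}
Take $\psi_{\mathbf0}=1$, and $\psi_\ba=0$ if $\eta>1$. It remains to treat
$0<\eta\le1$.

We first work in one variable, with $\phi_i(x)=\cos(a_ix)$. Since
$|\phi_i^{(j)}|\le\lambda^{j/2}$, we have
$\|\phi_i-\Pi_h\phi_i\|_{L^\infty}\le C\eta^{r+1}$. Every finite element function
$\chi$ also satisfies
\begin{align*}
|((\phi_i-\Pi_h\phi_i)',\chi')|&\le C\lambda^{1/2}\eta^{r+1}\|\chi'\|,\\
|(\phi_i,\chi)_h-(\phi_i,\chi)|&\le C\eta^{r+1}\big(\|\chi\|+\lambda^{-1/2}\|\chi'\|\big).
\end{align*}
These are the cancellations used in \cite[Lemma 2.4]{YYZ}. For the first, let $q$
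be a polynomial of degree $r+1$ on an element. Then
$\int(q-\Pi_hq)'\chi'=-\int(q-\Pi_hq)\chi''=0$, because the last integrand has degree
at most $2r-1$ and vanishes at the nodes. So we may subtract from $\phi_i$ its Taylor
polynomial of degree $r+1$. For the second, split $\chi$ on each element into its
mean and a remainder of norm at most $h\|\chi'\|$. In the two resulting terms,
subtract from $\phi_i$ its Taylor polynomials of degree $r$ and $r-1$, respectively.

Define the finite element function $\psi_i$ by
\[
\mathfrak b(\psi_i,\chi):=(\psi_i',\chi')+(\lambda-a_i^2)(\psi_i,\chi)
+\lambda(\psi_i,\chi)_h=2\lambda(\phi_i,\chi)_h\qquad\text{for all }\chi .
\]
As $(\phi_i',\chi')=a_i^2(\phi_i,\chi)$, the difference $z_i=\psi_i-\Pi_h\phi_i$
satisfies
\[
\mathfrak b(z_i,\chi)=\lambda\big[(\phi_i,\chi)_h-(\phi_i,\chi)\big]
+((\phi_i-\Pi_h\phi_i)',\chi')+(\lambda-a_i^2)(\phi_i-\Pi_h\phi_i,\chi).
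\]
The choice $\chi=z_i$ gives $\|z_i\|+\lambda^{-1/2}\|z_i'\|\le C\eta^{r+1}$. Hence
$\|z_i\|_{L^\infty}\le C\lambda^{1/4}\eta^{r+1}$, by the inequality
$\|z\|_{L^\infty}^2\le C\|z\|\|z\|_{H^1}$. Set $\psi_\ba=\prod_i\psi_i(x_i)$. Since
$d/4\le1$, the two bounds for $\psi_\ba-\phi_\ba$ in \eqref{eq:mode} follow.

For the residual, define one-dimensional operators by
$(\mathsf Dv,\chi)_h=(v',\chi')$ and $(\mathsf Mv,\chi)_h=(v,\chi)$, and put
$y_i=\mathsf M\psi_i-\psi_i$. The function $\psi_i$ is within $C\eta^r$ in $L^2$ of
a piecewise polynomial of degree $r-1$. By exactness of the quadrature,
$\|y_i\|\le C\eta^r$. The equation for $\psi_i$ says that
$\mathsf D\psi_i=a_i^2\psi_i-(\lambda-a_i^2)y_i-2\lambda z_i$. Therefore
\[
A_h\psi_\ba=\sum_i\mathsf D\psi_i\prod_{j\ne i}\mathsf M\psi_j
=\sum_i\big(a_i^2\psi_i-(\lambda-a_i^2)y_i-2\lambda z_i\big)
\prod_{j\ne i}(\psi_j+y_j),
\]
where a factor with index $j$ is a function of $x_j$. The terms without $y$ and $z$
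add up to $\lambda\psi_\ba$. The coefficient of $y_j\prod_{i\ne j}\psi_i$ is
$\sum_{i\ne j}a_i^2-(\lambda-a_j^2)=0$. The other terms have norm at most
$C\lambda(\eta^{r+1}+\eta^{2r})\le C\lambda\eta^{r+1}$. This proves \eqref{eq:mode}.

For $v=\sum v_\ba\phi_\ba$ define $R_hv=\sum v_\ba\psi_\ba$. Since $d\le3$, the
Cauchy--Schwarz inequality gives $\sum(1+|\ba|)^q|v_\ba|\le C\|v\|_{q+2}$. So
\eqref{eq:mode} implies \eqref{eq:R1} and \eqref{eq:R2}. Finally,
$|p'(z)|\le C_p(1+z)^{-2}$, so that $|p(z)-p(y)|\le C_p|z-y|/(1+y)$ for $y,z\ge0$.
Expanding in eigenfunctions of $A_h$, we find
\[
\|p(\tau A_h)\psi_\ba-p(\tau\lambda)\psi_\ba\|_h
\le\frac{C_p\tau}{1+\tau\lambda}\|(A_h-\lambda)\psi_\ba\|_h
\le C_p\min(1,\tau\lambda)\,\eta^{r+1}.
\]
Summation over $\ba$ gives \eqref{eq:R3}.
\end{proof}

The function $R_hu$ need not lie in $\K$. We repair this by a rescaling, a device
known from bound-constrained approximation \cite{Despres,KirbyShapero}. It is
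important here that the factor is constant in space and time. Put
\[
\delta=\max_{0\le t\le T}\|R_hu(t)-u(t)\|_{L^\infty},\qquad
\cR=\frac{\alpha}{\alpha+\delta}R_h,\qquad w(t)=\cR u(t).
\]
Then $w(t)\in\K$. Since $\delta\le Ch^{r+1}$, the estimates
\eqref{eq:R1}--\eqref{eq:R3} hold for $\cR$ as well. By \eqref{eq:R1} and the
Lipschitz continuity of $f$,
\begin{align}
\|\cR v\|_h&\le C\|v\|+Ch^{r+1}\|v\|_{r+3},\label{eq:R4}\\
\|f_h(\chi)-\cR g(t)\|_h&\le L\|\chi-w(t)\|_h+Ch^{r+1}\qquad(\chi\in\K).\label{eq:f}
\end{align}
For a numerical solution with values in $\K$, we write
\[
e^n=u_h^n-w(t_n),\qquad\kappa_n=\tau^k+h^{r+1}+\sum_{j=1}^k\|e^{n-j}\|_h .
\]

\begin{lemma}\label{lem:step}
Assume (A1), (A2) and \eqref{eq:reg}, and let $u_h^{n-k},\dots,u_h^{n-1}\in\K$. Then
\begin{equation}\label{eq:step}
\hat u_h^n-w(t_n)=\sigma(\tau A_h)e^{n-1}+O(\tau\kappa_n),\qquad
f_i^n=\cR g(t_{ni})+O(\kappa_n).
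\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $f_i^n=\cR g_i^n+O(\kappa_n)$. Lemma \ref{lem:time} and
\eqref{eq:R4} then give the second assertion, and they also give
$\cR\cT^n=O(\tau^{k+1}+\tau h^{r+1})$. Apply $\cR$ to \eqref{eq:T}. Use the second
bound in \eqref{eq:R3} for $\sigma$ and the first for $p_i$. The result is
\[
w(t_n)=\sigma(\tau A_h)w(t_{n-1})+\tau\sum_ip_i(\tau A_h)\cR g_i^n
+O(\tau^{k+1}+\tau h^{r+1}).
\]
Subtracting this from \eqref{eq:pred} proves the first assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (A1), (A2) and \eqref{eq:reg}, and let $u_h^0,\dots,u_h^{k-1}\in\K$. For all
$\tau$ and $h$, the solution of \eqref{eq:pred}--\eqref{eq:cut} lies in $\K$ and
satisfies
\[
\|u(t_n)-u_h^n\|\le C(\tau^k+h^{r+1})+C\sum_{l=0}^{k-1}\|u(t_l)-u_h^l\|,
\qquad k\le n\le N .
\]
\end{theorem}

\begin{proof}
Since $w(t_n)\in\K$, we obtain from \eqref{eq:P}, \eqref{eq:step} and $|\sigma|\le1$
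that
\begin{equation}\label{eq:accept}
\|e^n\|_h\le\|e^{n-1}\|_h+C\tau\kappa_n .
\end{equation}
The discrete Gronwall inequality bounds $\|e^n\|_h$ by
$C(\tau^k+h^{r+1}+\sum_{l<k}\|e^l\|_h)$. The claim follows because
$\|w(t)-u(t)\|\le Ch^{r+1}$.
\end{proof}

\begin{remark}
A Runge--Kutta method of classical order $k$ satisfies (A2), as one sees by applying
it to $y'=-y$ and $y'=-y+t^j$. The $m$-stage Gauss, Radau IIA and Lobatto IIIC
methods also satisfy (A1) \cite{HW}. Theorem \ref{thm:main} applies to them with
$k=2m$, $2m-1$ and $2m-2$, respectively.
\end{remark}

\begin{remark}
Theorem 2.5 of \cite{YYZ} assumes, among other things, that
$u\in C^k([0,T];\dot H^2)\cap C^1([0,T];H^{2r+2}(\Omega))$. For smooth $f$ this
implies the regularity in \eqref{eq:reg}. Indeed, for $l\ge1$ the space
$\dot H^{2l}$ is closed in $H^{2l}(\Omega)$ and stable under products and smooth
composition. Induction on $l$ in the identity $Au=f(u)-u_t$ gives
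$u\in C^{k+1-l}([0,T];\dot H^{2l})$ for $l\le k+1$, and
$u\in C([0,T];\dot H^{2l})$ for $l\le r+2$. Finally, $2r+4\ge r+5$.
\end{remark}

\section{The effect of the cut-off on the energy}\label{sec:cut}
The discrete energy is
\[
E_h(v)=\tfrac12\|\nabla v\|^2+(F(v),1)_h,\qquad v\in\K .
\]
For $r=d=1$, the analysis in \cite{YYZ} rests on the inequality
$\|\nabla Pv\|\le\|\nabla v\|$. This inequality is false for $r=2$. Let $v$ have the
nodal values $\alpha-7t,\ \alpha,\ \alpha+t$ on one interval, with $t>0$ small, and
let it be constant on either side. Then $\|v'\|^2=336t^2/(3h)$, whereas
$\|(Pv)'\|^2=343t^2/(3h)$.

We use the following substitute. Let $U\in\K$ and $v\in S_h$, and put $\rho=v-Pv$
and $\xi=Pv-U$. Then
\begin{equation}\label{eq:E}
E_h(Pv)-E_h(U)\le(A_hv-f_h(U),\xi)_h+\tfrac12\|\nabla\rho\|^2+\tfrac L2\|\xi\|_h^2 .
\end{equation}
To see this, apply Taylor's formula to $F$ at the nodes, and Young's inequality to
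\[
\tfrac12\|\nabla Pv\|^2-\tfrac12\|\nabla U\|^2
=(\nabla v,\nabla\xi)-(\nabla\rho,\nabla\xi)-\tfrac12\|\nabla\xi\|^2 .
\]
The next lemma controls $\nabla\rho$ by the residual of the stationary equation.
Its proof compares $A_h$ with linear elements on the Gauss--Lobatto grid, an idea
that goes back to Orszag \cite{Orszag}. That comparison has only first-order
accuracy. However, a Harnack inequality shows that $v$ is almost constant near the
nodes where the cut-off acts, unless the residual or $\rho$ is large.

\begin{lemma}\label{lem:key}
There are $h_0,c_0,C_0>0$, depending only on $r$ and $d$, with the following
property. Let $L^{1/2}h\le h_0$ and $v\in S_h$, and put $\rho=v-Pv$ and
$G=A_hv-f_h(Pv)$. Then
\begin{equation}\label{eq:key}
c_0\|\nabla\rho\|^2\le(G,\rho)_h
+C_0h\big(\|G\|_h+L\|\rho\|_h\big)\big(\|\nabla\rho\|+L^{1/2}\|\rho\|_h\big).
\end{equation}
\end{lemma}

\begin{proof}
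In this proof all constants depend only on $r$ and $d$. Extend the mesh and all
functions evenly and periodically to $\mathbb R^d$. The local operator $A_h$ commutes
with this extension. After the change of variables $x\mapsto L^{1/2}x$, which
divides $f$ and $G$ by $L$, we may assume that $L=1$ and $h\le h_0$. We take $h_0$ so
small that elements have diameter at most $1/4$. Integrals with no stated domain are
over a period cell if the integrand is periodic, and over $\mathbb R^d$ if it has
compact support. We write $\|\cdot\|_D$ for the norm of $L^2(D)$.

Put $W=\alpha-v$. Since $f(\alpha)=0$,
\begin{equation}\label{eq:AW}
|A_hW|\le|W|+|G|\qquad\text{at every node.}
\end{equation}
For $x\in\mathbb R^d$, let $B_R$ be the ball of radius $R$ about $x$, and set
$\cN=\cN(x)=\|W\|_{B_{10}}+\|G\|_{B_{10}}$.

\emph{Step 1: local approximation of $W$ by an $H^2$ function.}
For smooth $\varphi$, $\chi\in S_h$ and an element $K$, we have the
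superapproximation bounds (cf.\ \cite{NS})
\begin{equation}\label{eq:super}
\|\nabla(\varphi\chi-\Pi_h(\varphi\chi))\|_K\le C\min\big\{
\|\nabla\varphi\|_{L^\infty(K)}\|\chi\|_K,\
h\|\nabla\varphi\|_{W^{1,\infty}(K)}\|\chi\|_{H^1(K)}\big\}.
\end{equation}
The first follows by scaling, after subtracting a constant from $\varphi$. For the
second, apply the first to $\chi$ minus its mean, and the usual interpolation
estimate to $\varphi$ times that mean.

Let $0\le\varphi\le1$ be smooth, equal to $1$ on $B_8$ and supported in $B_9$. Test
the definition of $A_hW$ with $\Pi_h(\varphi^2W)$. By the inverse inequality,
\[
\|\nabla\varphi^2\|_{L^\infty(K)}\|\nabla W\|_K\le C(\|\varphi\nabla W\|_K+\|W\|_K).
\]
So \eqref{eq:AW} and the first bound in \eqref{eq:super} give
$\|\varphi\nabla W\|^2\le C\cN^2+C\cN\|\varphi\nabla W\|$. Thus
$\|\nabla W\|_{B_8}\le C\cN$.

Now let $\varphi$ equal $1$ on $B_6$ and be supported in $B_7$, and put
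$\tilde W=\Pi_h(\varphi W)$. For $\chi\in S_h$,
\begin{align*}
(\nabla\tilde W,\nabla\chi)={}&(A_hW,\varphi\chi)_h
-(2\nabla\varphi\cdot\nabla W+W\Delta\varphi,\chi)\\
&+(\nabla(\tilde W-\varphi W),\nabla\chi)
+(\nabla W,\nabla(\varphi\chi-\Pi_h(\varphi\chi))).
\end{align*}
By \eqref{eq:AW}, \eqref{eq:super} and the inverse inequality, each term is at most
$C\cN\|\chi\|$. Hence $\|A_h\tilde W\|\le C\cN$. Choose a cube
$\mathcal Q\supset B_8$ that is a union of elements and has side at most $20$. Let
$V\in H_0^1(\mathcal Q)$ solve $-\Delta V=A_h\tilde W$. As $\mathcal Q$ is convex and
$d\le3$, the norms of $V$ in $H^2(\mathcal Q)$ and $C^{0,1/2}(\bar{\mathcal Q})$ are
at most $C\cN$. For $\chi=\tilde W-\Pi_hV$ we have, on $\mathcal Q$,
\[
(\nabla(\tilde W-V),\nabla\chi)=(A_h\tilde W,\chi)_h-(A_h\tilde W,\chi)
\le Ch\cN\|\nabla\chi\|,
\]
because the quadrature error on an element vanishes when $\chi$ is replaced by a
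constant. It follows that $\|\nabla\chi\|\le Ch\cN$, and then that
$\|\chi\|_{L^\infty}\le Ch^{-1/2}\|\chi\|_{L^6}\le Ch^{1/2}\cN$. On the elements that
meet $B_5$ we have $\tilde W=W$ and $A_h\tilde W=A_hW$. Consequently
\begin{equation}\label{eq:V}
-\Delta V=A_hW\ \text{ in }B_5,\qquad\|\nabla(W-\Pi_hV)\|_{B_5}\le Ch\cN,\qquad
|W(y)-V(y')|\le Ch^{1/2}\cN,
\end{equation}
where $y$ and $y'$ are any two points of one such element.

\emph{Step 2: an approximate Harnack inequality.}
We use two classical estimates for solutions of $-\Delta V=qV+\phi$ with
$|q|\le C$ and $\phi\in L^2$, in dimension $d\le3$
\cite[Theorems 8.17 and 8.18]{GT}. The first is
\[
\sup_{B_4}V_-\le C(\|V_-\|_{B_5}+\|\phi\|_{B_5}).
\]
The second is $\sup_{B_3}V\le C(\inf_{B_3}V+\|\phi\|_{B_4})$, provided that $V\ge0$
in $B_4$. Applying the second to $V+\sup_{B_4}V_-$, we obtain for solutions of any
sign
\[
\sup_{B_3}|V|\le C\Big(\inf_{B_3}V_++\|V_-\|_{B_5}+\|\phi\|_{B_5}\Big).
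\]
By \eqref{eq:AW} and \eqref{eq:V}, our function $V$ satisfies
$|\Delta V|\le C(|V|+\max_K|G|+h^{1/2}\cN)$ on $K\cap B_5$ for each element $K$. So
it solves an equation of this form, with
$\|\phi\|_{B_5}\le C(\|G\|_{B_{10}}+h^{1/2}\cN)$. Also $W_-\le|\rho|$ at the nodes,
so that $\|V_-\|_{B_5}\le C(\|\rho\|_{B_{10}}+h^{1/2}\cN)$. Using \eqref{eq:V} once
more, we get
\begin{equation}\label{eq:harnack}
W(x)^2\le C\Big(\inf_{B_3}W_+^2+\int_{B_{10}}(G^2+\rho^2+hW^2)\Big).
\end{equation}

\emph{Step 3: the size of $W$ near the nodes that are cut.}
Let $\Sigma$ be the set of nodes where $v>\alpha$, and suppose that it is not empty.
Put $\omega=\exp(-a\dist(\cdot,\Sigma))$, with $a>0$ to be chosen. If
$\dist(x,\Sigma)<3$, the infimum in \eqref{eq:harnack} is zero. Otherwise, move from
$x$ a distance $2$ towards a nearest point of $\Sigma$. The unit ball about the new
point lies in $B_3$, and $\omega\ge e^a\omega(x)$ on it. In both cases
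\[
\omega(x)\inf_{B_3}W_+^2\le Ce^{-a}\int_{B_3}\omega W^2 .
\]
Multiply \eqref{eq:harnack} by $\omega(x)$ and integrate over a period cell. Since
$\omega(x)\le e^{10a}\omega$ on $B_{10}$, this gives
\[
\int\omega W^2\le C(e^{-a}+he^{10a})\int\omega W^2+C(\|G\|^2+\|\rho\|^2),
\]
with $C$ independent of $a$. Choose first $a$ large and then $h_0$ small, so that the
first term on the right is absorbed. As $\omega\ge e^{-11a}$ within distance $11$ of
$\Sigma$, we conclude that
\begin{equation}\label{eq:near}
\int_{\dist(x,\Sigma)<1}\cN(x)^2\d x\le C(\|G\|^2+\|\rho\|^2),
\end{equation}
where $x$ ranges over a period cell.

\emph{Step 4: comparison with linear elements.}
The nodes form a tensor grid. Divide each of its cells into $d!$ simplices by the
Kuhn triangulation, and let $J$ be the piecewise linear interpolation. By scaling,
$\|\nabla J\chi\|_K$ and $\|\nabla\chi\|_K$ are both equivalent to $h^{d/2-1}$ times
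the oscillation of the nodal values of $\chi\in S_h$ on $K$. On a Kuhn simplex, each
partial derivative of $J\chi$ is the difference quotient of $\chi$ along one edge.
The nodal values of $Pv$ and of $\rho$ are nondecreasing functions of those of $v$.
Hence $\nabla JPv\cdot\nabla J\rho\ge0$. Moreover, $f(Pv)=0$ at every node where
$\rho\ne0$. With $\Lambda(\chi)=(\nabla Jv,\nabla J\chi)-(A_hv,\chi)_h$, we obtain
\begin{equation}\label{eq:mono}
c_0\|\nabla\rho\|^2\le\|\nabla J\rho\|^2\le(\nabla Jv,\nabla J\rho)
=(G,\rho)_h+\Lambda(\rho).
\end{equation}
If $\chi\in S_h$ is supported in $B_2$, then by \eqref{eq:V}
\[
-\Lambda(\chi)=(\nabla(JW-V),\nabla J\chi)+\big[(A_hW,J\chi)-(A_hW,\chi)_h\big].
\]
In the first term, $JW-V=J(W-\Pi_hV)+(JV-V)$. The contribution of an element to the
bracket vanishes when $\chi$ is replaced by a constant. Therefore
$|\Lambda(\chi)|\le Ch\cN(x)\|\nabla\chi\|$.

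Write $\rho=\rho^+-\rho^-$, where $\rho^\pm\in S_h$ has the nodal values
$(\pm v-\alpha)_+$. The equivalence above gives
$\|\rho^\pm\|_{H^1}\le C\|\rho\|_{H^1}$. Fix a smooth $\varphi$ with integral $1$ and
support in the unit ball about the origin, and put
$\chi_x=\Pi_h(\varphi(\cdot-x)\rho^+)$. The functional $\Lambda$ is a sum of nodal
values with periodic coefficients. So $\Lambda(\rho^+)$ is the integral of
$\Lambda(\chi_x)$ over $x$ in a period cell. We have $\chi_x=0$ unless
$\dist(x,\Sigma)<1$, and $\|\nabla\chi_x\|\le C\|\rho^+\|_{H^1(B_2)}$ by
\eqref{eq:super}. The Cauchy--Schwarz inequality and \eqref{eq:near} now give
\[
|\Lambda(\rho^+)|\le Ch(\|G\|+\|\rho\|)\|\rho\|_{H^1}.
\]
This bound is trivial if $\Sigma$ is empty. The same argument with $W=\alpha+v$
bounds $\Lambda(\rho^-)$, and \eqref{eq:key} follows from \eqref{eq:mono}.
\end{proof}

As a consequence, the cut-off Euler method dissipates the energy for every degree
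$r$, provided that its implicit form is used for long steps and its explicit form
for short ones.

\begin{lemma}\label{lem:euler}
There is a constant $C_*=C_*(r,d)$ with the following property. Let $U\in\K$ and
$0<\bar\tau\le1/(2L)$. Define $U^+$ in one of two ways.
\begin{itemize}
\item[(a)] Suppose that $\bar\tau\ge C_*h^2$. Let $U^+=Pv$, where
$(1+\bar\tau A_h)v=U+\bar\tau f_h(U)$.
\item[(b)] Let $M=\lceil2C_I\bar\tau/h^2\rceil$, $\theta=\bar\tau/M$ and $U^+=v_M$,
where
\[
v_0=U,\qquad v_j=P\big(v_{j-1}-\theta(A_hv_{j-1}-f_h(U))\big),\quad1\le j\le M .
\]
\end{itemize}
In both cases $E_h(U^+)+\frac1{2\bar\tau}\|U^+-U\|_h^2\le E_h(U)$.
\end{lemma}

\begin{proof}
(a) Since $Lh^2\le1/(2C_*)$, Lemma \ref{lem:key} applies if $C_*$ is large. With
$\xi=Pv-U$ we have
\[
\bar\tau(A_hv-f_h(U))=-\xi-\rho,\qquad
\bar\tau G=-\xi-\rho+\bar\tau(f_h(U)-f_h(Pv)).
\]
At each node, $\xi\rho\ge0$ and $\bar\tau|f(U)-f(Pv)|\le|\xi|/2$. Thus
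\[
\bar\tau(G,\rho)_h\le-\|\rho\|_h^2,\qquad
\bar\tau(\|G\|_h+L\|\rho\|_h)\le\tfrac32(\|\xi\|_h+\|\rho\|_h).
\]
Put $X=\|\rho\|_h+\bar\tau^{1/2}\|\nabla\rho\|$. Multiplying \eqref{eq:key} by
$\bar\tau$, we get
\[
X^2\le C(r,d)\,h\bar\tau^{-1/2}(\|\xi\|_h+X)X .
\]
So $X\le\frac12\|\xi\|_h$ if $C_*$ is large. Now \eqref{eq:E} gives
$\bar\tau(E_h(Pv)-E_h(U))\le(-1+\frac18+\frac14)\|\xi\|_h^2$.

(b) These are projected gradient steps for
$\Phi(v)=\frac12\|\nabla v\|^2-(f_h(U),v)_h$. Put $\xi_j=v_j-v_{j-1}$. By
\eqref{eq:P} and $\theta C_Ih^{-2}\le\frac12$,
\[
\Phi(v_j)-\Phi(v_{j-1})=(A_hv_{j-1}-f_h(U),\xi_j)_h+\tfrac12\|\nabla\xi_j\|^2
\le-\tfrac3{4\theta}\|\xi_j\|_h^2 .
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we find
$\Phi(U^+)-\Phi(U)\le-\frac3{4\bar\tau}\|U^+-U\|_h^2$. It remains to note that
$E_h(U^+)-E_h(U)\le\Phi(U^+)-\Phi(U)+\frac L2\|U^+-U\|_h^2$.
\end{proof}

\section{Fully discrete scheme based on an energy test}\label{sec:energy}
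We say that $v\in\K$ \emph{passes the test} at level $n$ if
\begin{equation}\label{eq:test}
E_h(v)+\frac1{2\tau}\|v-u_h^{n-1}\|_h^2\le E_h(u_h^{n-1}).
\end{equation}
Put $\bar\tau=\min(\tau,1/(2L))$. Given $u_h^{n-k},\dots,u_h^{n-1}\in\K$, compute
$u_h^n$ as follows.
\begin{itemize}
\item[\bf(S1)] Compute $\hat u_h^n$ from \eqref{eq:pred}. If $P\hat u_h^n$ passes the
test, take it as $u_h^n$.
\item[\bf(S2)] Otherwise, solve
$(1+\bar\tau A_h)v=u_h^{n-1}+\bar\tau f_h(u_h^{n-1})$. If $Pv$ passes the test, take
it as $u_h^n$.
\item[\bf(S3)] Otherwise, take $u_h^n=U^+$ from Lemma \ref{lem:euler}(b), with
$U=u_h^{n-1}$.
\end{itemize}
The algorithm does not use the value of $C_*$. Reverting to a low-order method after
an a posteriori test is familiar from the MOOD approach to conservation laws
\cite{MOOD}. What has to be shown here is that the cost stays bounded and that no
accuracy is lost.

\begin{theorem}\label{thm:structure}
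Assume (A1) and let $u_h^0,\dots,u_h^{k-1}\in\K$. For all $\tau$, $h$ and $n\ge k$,
the solution of (S1)--(S3) satisfies $|u_h^n|\le\alpha$ at all nodes, and
\[
E_h(u_h^n)+\frac1{2\tau}\|u_h^n-u_h^{n-1}\|_h^2\le E_h(u_h^{n-1}).
\]
Whenever (S3) is reached, it takes at most $M_*=\lceil2C_IC_*\rceil$ explicit
updates. This number depends only on $r$ and $d$.
\end{theorem}

\begin{proof}
Each of the three candidates lies in $\K$. In (S1) and (S2) the energy inequality is
the test itself. In (S3) it follows from Lemma \ref{lem:euler}(b), because
$\bar\tau\le\tau$. By Lemma \ref{lem:euler}(a), step (S3) is reached only if
$\bar\tau<C_*h^2$, and then $M\le M_*$.
\end{proof}

For the error estimate we choose a method that damps high frequencies:
\begin{itemize}
\item[\bf(A3)] $\sigma(z)\to0$ and $p_i(z)\to0$ as $z\to\infty$.
\end{itemize}
The Radau IIA and Lobatto IIIC methods have this property. Moreover, any method
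satisfying (A1) and (A2) satisfies all three conditions after $\sigma$ and $p_i$ are
multiplied by $1-(z/(1+z))^{k+1}$.

We call level $n$ \emph{rejected} if $P\hat u_h^n$ fails the test, and we set
\[
\mu_n=\tau\max_{t_{n-1}\le t\le t_n}\|u_t(t)\| .
\]
The idea of the analysis is that at a rejected level, $\mu_n$ is controlled by the
part of the numerical error that the Euler step dissipates. This dissipation then
absorbs the truncation error of the Euler step.

We first collect some estimates on one interval $I=[t_{n-1},t_n]$. Write
$U=u_h^{n-1}$, $e=e^{n-1}$, $\kappa=\kappa_n$, $\mu=\mu_n$, and
\[
b=w(t_n)-w(t_{n-1}),\qquad\bar w=\frac1\tau\int_Iw\d t,\qquad
\nu=\tau^2\max_I\|u_t\|_2+\tau\kappa .
\]
Note that $\tau(\mu+\kappa)\le\nu$.

\begin{lemma}\label{lem:interval}
Assume \eqref{eq:reg} and let $U\in\K$. For all $\epsilon>0$ and $t,t'\in I$,
\begin{gather}
\nu\le\epsilon\mu+C_\epsilon\tau\kappa,\qquad\mu\le C(\|b\|_h+\nu),\label{eq:I1}\\
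\|w(t)-w(t')\|_h\le C(\mu+\tau\kappa),\qquad
\tau\|A_h(w(t)-w(t'))\|_h\le C\nu,\label{eq:I2}\\
f_h(U)=\cR g(t)+O(\mu+\kappa),\qquad
\zeta:=b/\tau+A_h\bar w-f_h(U)=O(\mu+\kappa).\label{eq:I3}
\end{gather}
\end{lemma}

\begin{proof}
Apply the inequality $z\le\epsilon+\epsilon^{1-k}z^k$ on the spectrum of $\tau(1+A)$.
This gives
\[
\tau\|u_t\|_2\le\epsilon\|u_t\|+\epsilon^{1-k}\tau^k\|u_t\|_{2k},
\]
and the first bound in \eqref{eq:I1} follows from Lemma \ref{lem:time}. The
difference $v=u(t)-u(t')$ satisfies
\[
\|v\|\le\mu,\qquad\tau\|Av\|\le\nu,\qquad\|v\|_{r+3}\le C\tau,\qquad\|v\|_{r+5}\le C .
\]
Hence \eqref{eq:I2} follows from \eqref{eq:R4} and \eqref{eq:R2}. Also, by
\eqref{eq:R1}, $b$ differs from $u(t_n)-u(t_{n-1})$ by at most $C\tau h^{r+1}$ in
$L^2$. Since $u_{tt}=-Au_t+f'(u)u_t$, we have $\|u_{tt}\|\le C\|u_t\|_2$. Thus
$\|\tau u_t(t)-b\|\le C\nu$, which gives the second bound in \eqref{eq:I1}.

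The first part of \eqref{eq:I3} follows from \eqref{eq:f} and \eqref{eq:I2}. By
\eqref{eq:R2}, $w_t+A_hw=\cR g+O(h^{r+1})$. Averaging this over $I$ gives the second
part.
\end{proof}

\begin{lemma}\label{lem:reject}
Assume (A1)--(A3) and \eqref{eq:reg}, and let $\tau\le1/(2L)$ and $L^{1/2}h\le h_0$.
Put $D=\|\tau A_h(1+\tau A_h)^{-1}e\|_h$. If level $n$ is rejected, then
\begin{equation}\label{eq:reject}
\mu\le C\big(D+\|e^n-e\|_h+\tau\kappa\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat u=\hat u_h^n$, and omit the argument $\tau A_h$ of rational functions.
By (A1)--(A3), $|1-\sigma(z)|+|z\sigma(z)|\le Cz/(1+z)$, and $zp_i(z)$ is bounded.
In particular, \eqref{eq:step} gives
\begin{equation}\label{eq:inc}
\hat u-U=b+(\sigma-1)e+O(\tau\kappa)=b+O(D+\nu).
\end{equation}
The function $\gamma(z)=\sigma(z)+z\sum_ip_i(z)-1$ is bounded, and
$|\gamma(z)|\le Cz^k$ by (A2). By \eqref{eq:f}, $f_h(U)=\cR g(t_{n-1})+O(\kappa)$.
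Together with \eqref{eq:R3} and \eqref{eq:R4}, this shows that
$\gamma f_h(U)=O(\kappa)$. From \eqref{eq:pred} we have the identity
\begin{align*}
\tau(A_h\hat u-f_h(U))={}&\tau A_h\sigma e
+\tau\sigma\big(A_hw(t_{n-1})-f_h(U)\big)\\
&+\tau\gamma f_h(U)+\tau\sum_i\tau A_hp_i\big(f_i^n-f_h(U)\big).
\end{align*}
The first term on the right is $O(D)$. By \eqref{eq:I2} and \eqref{eq:I3}, the second
is $-\sigma b+O(\nu)$, and $\|(1-\sigma)b\|_h\le C\tau\|A_hb\|_h\le C\nu$. The third
term is $O(\nu)$. So is the fourth, by \eqref{eq:step} and \eqref{eq:I3}. Therefore
\begin{equation}\label{eq:res}
\tau(A_h\hat u-f_h(U))=-b+O(D+\nu).
\end{equation}

Put $\rho=\hat u-P\hat u$, $\xi=P\hat u-U$ and $X=D+\nu+\|\rho\|_h$. Then
$\xi=b+O(X)$ by \eqref{eq:inc}. By \eqref{eq:res}, the residual
$G=A_h\hat u-f_h(P\hat u)$ satisfies $\tau\|G\|_h\le C(\|b\|_h+X)$. Lemma
\ref{lem:key} and the inverse inequality give
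\[
\tau\|\nabla\rho\|^2\le C\tau(\|G\|_h+\|\rho\|_h)\|\rho\|_h\le C(\|b\|_h+X)X .
\]
Since $P\hat u$ fails \eqref{eq:test}, it follows from \eqref{eq:E} and
\eqref{eq:res} that
\[
0<\tau\big(E_h(P\hat u)-E_h(U)\big)+\tfrac12\|\xi\|_h^2
\le-\tfrac{1-\tau L}2\|b\|_h^2+C(\|b\|_h+X)X .
\]
As $\tau L\le\frac12$, we conclude that $\|b\|_h\le CX$. Finally, $u_h^n\in\K$, so
\eqref{eq:P} and \eqref{eq:inc} give
\[
\|\rho\|_h\le\|\hat u-u_h^n\|_h=\|(\hat u-U-b)-(e^n-e)\|_h
\le\|e^n-e\|_h+C(D+\nu).
\]
By the second bound in \eqref{eq:I1}, $\mu\le C(D+\|e^n-e\|_h+\nu)$. The first bound
in \eqref{eq:I1}, with $\epsilon$ small, now yields \eqref{eq:reject}.
\end{proof}

\begin{theorem}\label{thm:error}
Assume (A1)--(A3) and \eqref{eq:reg}, and let $u_h^0,\dots,u_h^{k-1}\in\K$. Put
\[
\mathcal E=\tau^k+h^{r+1}+\sum_{l=0}^{k-1}\|u(t_l)-u_h^l\| .
\]
For all $\tau$ and $h$, the solution of (S1)--(S3) satisfies
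\[
\max_{k\le n\le N}\|u(t_n)-u_h^n\|\le C\mathcal E,\qquad
\sum_{\substack{k\le n\le N\\ n\text{ rejected}}}\mu_n^2\le C\mathcal E^2 .
\]
\end{theorem}

\begin{proof}
Both left-hand sides are bounded by $C$, since $u_h^n\in\K$ and $\mu_n\le C\tau$. We
may therefore assume that $\tau$ and $h$ are smaller than suitable constants. In
particular, $\bar\tau=\tau$ and Lemma \ref{lem:reject} applies. At a level that is not
rejected, \eqref{eq:accept} gives $\|e^n\|_h^2\le\|e\|_h^2+C\tau\kappa^2$. We claim
that at a rejected level
\begin{equation}\label{eq:claim}
\|e^n\|_h^2+c\mu^2\le\|e\|_h^2+C\tau\kappa^2 .
\end{equation}
The theorem follows from these two inequalities by summation and the discrete
Gronwall inequality.

Both (S2) and (S3) have the form $v_0=U$, $u_h^n=v_M$, and
\[
\hat v_j=v_{j-1}-\theta Q\big(A_hv_{j-1}-f_h(U)\big),\qquad v_j=P\hat v_j,\qquad
\theta=\tau/M .
\]
In (S2), $M=1$ and $Q=(1+\tau A_h)^{-1}$. In (S3), $M\le M_*$ and $Q=1$. In both
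cases the self-adjoint operator $B=\theta QA_h$ satisfies $0\le B\le1$ and
$B\le\theta A_h$, and $D\le M\|Be\|_h$. Put
\[
w_j=w(t_{n-1})+\tfrac jMb\in\K,\qquad e_j=v_j-w_j,\qquad\hat e_j=\hat v_j-w_j,
\]
so that $e_0=e$ and $e_M=e^n$. Substituting $f_h(U)=b/\tau+A_h\bar w-\zeta$, we find
\begin{equation}\label{eq:sub}
\hat e_j=e_{j-1}-B(e_{j-1}+y_j)-\theta Q\zeta .
\end{equation}
Here $y_j=w_{j-1}-\bar w$ in (S3). In (S2), where $1-Q=B$, we have $y_1=w_1-\bar w$.

Since $\|B\chi\|_h^2\le(B\chi,\chi)_h$, all $\chi,y\in S_h$ satisfy
\[
\|\chi-B(\chi+y)\|_h^2\le\|\chi\|_h^2-(B\chi,\chi)_h+(By,y)_h .
\]
Apply this to \eqref{eq:sub}, use \eqref{eq:P}, and sum over $j$. With
\[
Z^2=\sum_{j=1}^M\big[(Be_{j-1},e_{j-1})_h+\|e_j-\hat e_j\|_h^2\big],\qquad
Y^2=\sum_{j=1}^M(By_j,y_j)_h,
\]
we obtain
\begin{equation}\label{eq:diss}
\|e^n\|_h^2+Z^2\le\|e\|_h^2+Y^2+2\tau\|\zeta\|_h\max_j\|\hat e_j\|_h .
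\end{equation}
Each $y_j$ is an average of differences $w(t)-w(t')$ with $t,t'\in I$. By
\eqref{eq:I2},
\[
Y^2\le\tau\max_j\|A_hy_j\|_h\|y_j\|_h\le C\nu(\mu+\tau\kappa).
\]
Then \eqref{eq:I1} and Young's inequality show that, for every $\epsilon>0$,
\begin{equation}\label{eq:Y}
Y\le\epsilon\mu+C_\epsilon\tau\kappa .
\end{equation}
Next, $M\le M_*$, so \eqref{eq:sub} and \eqref{eq:I3} give
\begin{equation}\label{eq:path}
D+\sum_{j=1}^M\big(\|\hat e_j-e_{j-1}\|_h+\|e_j-\hat e_j\|_h\big)
\le C(Z+Y+\tau\mu+\tau\kappa).
\end{equation}
The sum on the left is at least $\|e^n-e\|_h$. Combine \eqref{eq:path} with
\eqref{eq:reject} and \eqref{eq:Y}. For small $\epsilon$ and $\tau$, the result is
\begin{equation}\label{eq:mu}
\mu\le C(Z+\tau\kappa).
\end{equation}
It now follows from \eqref{eq:I3}, \eqref{eq:Y} and \eqref{eq:path} that
$\|\zeta\|_h+\|\hat e_j\|_h\le C(Z+\kappa)$. Using \eqref{eq:Y} again with a smaller
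$\epsilon$, we also get $Y^2\le\frac14Z^2+C\tau^2\kappa^2$. For small $\tau$,
inequality \eqref{eq:diss} therefore becomes
\[
\|e^n\|_h^2+\tfrac12Z^2\le\|e\|_h^2+C\tau\kappa^2 .
\]
Together with \eqref{eq:mu}, this proves \eqref{eq:claim}.
\end{proof}

\begin{remark}
No lower bound on $\|u_t\|$ or on $\alpha-|u|$ enters Theorem \ref{thm:error}. Its
second estimate shows that level $n$ can be rejected only if
$\|u_t(t_n)\|\le C\mathcal E/\tau$. When $\mathcal E=O(\tau^k)$, the step
\eqref{eq:pred}--\eqref{eq:cut} of \cite{YYZ} is thus used unchanged whenever
$\|u_t(t_n)\|>C\tau^{k-1}$.
\end{remark}

\begin{remark}
The scheme can generate its own starting values. Let $u_h^0=\Pi_hu_0$. Given guesses
$v^0,\dots,v^{k-1}\in\K$, run (S1)--(S3) for $1\le n\le k-1$, with $f_i^n$ obtained
by interpolating $f_h(v^0),\dots,f_h(v^{k-1})$ at $t_0,\dots,t_{k-1}$. Lemma
\ref{lem:time} uses only that the interpolation has bounded coefficients and
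reproduces polynomials of degree $k-1$. So the one-step estimates above hold with
\[
\kappa_n=\tau^k+h^{r+1}+\|e^{n-1}\|_h+\sum_{l<k}\|v^l-w(t_l)\|_h .
\]
They give
\[
\max_{n<k}\|e^n\|_h\le C(\tau^k+h^{r+1})+C\tau^{1/2}\max_{l<k}\|v^l-w(t_l)\|_h .
\]
Start from $v^l=u_h^0$ and repeat this sweep $2k$ times, each time taking the output
as the new guess. Then $\mathcal E\le C(\tau^k+h^{r+1})$, and the energy inequality
holds for all $n\ge1$.
\end{remark}

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:time}]
Extend $f$ smoothly to $\mathbb R$, extend $u_0$ evenly and periodically, and solve
the equation on the torus. By uniqueness the solution is even in each variable, so
its restriction solves \eqref{eq:AC}. The maximum principle gives $|u|\le\alpha$.
Moser's inequality \cite[Chapter 13, \S3]{Taylor} states that
$\|f(v)\|_{H^s}\le C(1+\|v\|_{H^s})$ when $|v|\le\alpha$. With Duhamel's formula and
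Gronwall's inequality, it shows that the local $H^s$ solution extends to $[0,T]$ and
that $\|u(t)\|_s\le C$. For $j\le k$ we have $s-2j\ge2$, so $\dot H^{s-2j}$ is an
algebra. The bounds for the time derivatives now follow by induction from the chain
rule and the identity $\partial_t^{j+1}u=-A\partial_t^ju+\partial_t^jg$.

Duhamel's formula on one step reads
\[
u(t_n)=e^{-\tau A}u(t_{n-1})
+\tau\int_0^1e^{-(1-\theta)\tau A}g(t_{n-1}+\theta\tau)\d\theta .
\]
On $[t_{n-k},t_n]$, the function $g$ differs from its Taylor polynomial of degree
$k-1$ at $t_{n-1}$ by at most $C\tau^k$ in $L^2$. The extrapolation reproduces this
polynomial. Hence $\|g_i^n-g(t_{ni})\|\le C\tau^k$, and up to a remainder of norm at
most $C\tau^{k+1}$, the error $\cT^n$ equals
\[
\big(e^{-\tau A}-\sigma(\tau A)\big)u(t_{n-1})
+\sum_{j=0}^{k-1}\frac{\tau^{j+1}}{j!}\pi_j(\tau A)\partial_t^jg(t_{n-1}).
\]
By (A1) and (A2), $|e^{-z}-\sigma(z)|\le Cz^{k+1}$ and $|\pi_j(z)|\le Cz^{k-j}$ for
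all $z\ge0$. The norm of this expression is therefore at most
\[
C\tau^{k+1}\Big(\|u(t_{n-1})\|_{2k+2}
+\sum_{j<k}\|\partial_t^jg(t_{n-1})\|_{2k-2j}\Big)\le C\tau^{k+1}.
\]
For the last estimate, write
\[
\cT^n=\big(u(t_n)-u(t_{n-1})\big)+\big(1-\sigma(\tau A)\big)u(t_{n-1})
-\tau\sum_ip_i(\tau A)g_i^n .
\]
Since $|1-\sigma(z)|\le Cz$ and $s\ge r+5$, each of the three terms is at most
$C\tau$ in $\dot H^{r+3}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALL} G.~Akrivis, B.~Li, and D.~Li, \emph{Energy-decaying extrapolated
RK--SAV methods for the Allen--Cahn and Cahn--Hilliard equations}, SIAM J. Sci.
Comput., 41 (2019), pp.~A3703--A3727.
\bibitem{CWZ} Q.~Cheng, T.~Wang, and X.~Zhao, \emph{Arbitrary high-order maximum
principle-preserving and energy dissipating schemes for gradient flows},
arXiv:2506.12402.
\bibitem{MOOD} S.~Clain, S.~Diot, and R.~Loub\`ere, \emph{A high-order finite volume
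method for systems of conservation laws---Multi-dimensional Optimal Order Detection
(MOOD)}, J. Comput. Phys., 230 (2011), pp.~4028--4050.
\bibitem{Despres} B.~Despr\'es, \emph{Polynomials with bounds and numerical
approximation}, Numer. Algorithms, 76 (2017), pp.~829--859.
\bibitem{DJLQ} Q.~Du, L.~Ju, X.~Li, and Z.~Qiao, \emph{Maximum bound principles for a
class of semilinear parabolic equations and exponential time-differencing schemes},
SIAM Rev., 63 (2021), pp.~317--359.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations
II}, 2nd ed., Springer, 1996.
\bibitem{KirbyShapero} R.~C. Kirby and D.~Shapero, \emph{High-order bounds-satisfying
approximation of partial differential equations via finite element variational
inequalities}, arXiv:2311.05880.
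\bibitem{KS} R.~C. Kirby and J.~D. Stephens, \emph{Projective and monolithic
bounds-constrained finite element approximation of time-dependent partial
differential equations}, arXiv:2609.01915.
\bibitem{LYZ} B.~Li, J.~Yang, and Z.~Zhou, \emph{Arbitrarily high-order exponential
cut-off methods for preserving maximum principle of parabolic equations}, SIAM J.
Sci. Comput., 42 (2020), pp.~A3957--A3978.
\bibitem{NS} J.~A. Nitsche and A.~H. Schatz, \emph{Interior estimates for
Ritz--Galerkin methods}, Math. Comp., 28 (1974), pp.~937--958.
\bibitem{Orszag} S.~A. Orszag, \emph{Spectral methods for problems in complex
geometries}, J. Comput. Phys., 37 (1980), pp.~70--92.
\bibitem{QWZZ} C.~Quan, X.~Wang, P.~Zheng, and Z.~Zhou, \emph{Maximum bound principle
and original energy dissipation of arbitrarily high-order rescaled ETD Runge--Kutta
schemes for Allen--Cahn equations}, arXiv:2404.19188.
\bibitem{SW} J.~Shen and Z.~Wang, \emph{A nodally bound-preserving and
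mass-conservative high-order method for semilinear parabolic problems},
arXiv:2612.44124.
\bibitem{ShenZhang} J.~Shen and X.~Zhang, \emph{Discrete maximum principle of a high
order finite difference scheme for a generalized Allen--Cahn equation}, Commun. Math.
Sci., 20 (2022), pp.~1409--1436.
\bibitem{TangYang} T.~Tang and J.~Yang, \emph{Implicit-explicit scheme for the
Allen--Cahn equation preserves the maximum principle}, J. Comput. Math., 34 (2016),
pp.~451--461.
\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III}, Springer,
1996.
\bibitem{YYZ} J.~Yang, Z.~Yuan, and Z.~Zhou, \emph{Arbitrarily high-order maximum
bound preserving schemes with cut-off postprocessing for Allen--Cahn equations},
arXiv:2102.13271.
\end{thebibliography}

\end{document}
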